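\documentclass{article}

\usepackage{amsfonts,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{{\rm d}}

\numberwithin{equation}{section}

\begin{document}

\title{A Priori Estimates for Repulsive Many-Body Schr\"odinger Evolution by Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ quantum particles in three dimensions that repel one another in pairs.
We give a short proof of the two space-time estimates of Grillakis and Margetis for this system.
Both are cases of one Morawetz inequality. Its weight is convex and invariant under the exchange of
interacting particles, and these two properties fix the sign of every force term.
The argument lowers the factor $N^2$ in both estimates to the optimal $N^{3/2}$ and applies to every
nonincreasing potential that is bounded below. We also record a consequence for the BBGKY hierarchy.
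\end{abstract}

\section{Introduction}

A dilute Bose gas is governed by a linear Schr\"odinger equation in a very large number of variables,
yet it is usually modeled by a nonlinear equation for a single particle.
Elgart, Erd\H{o}s, Schlein and Yau~\cite{eesy,esy} connected the two descriptions through the BBGKY
hierarchy for reduced density matrices. The limiting hierarchy evaluates these matrices where two particle
positions coincide. One therefore wants bounds on such restrictions that do not deteriorate as the interaction
concentrates.

We work with $N\ge2$ particles at positions $X=(x_1,\ldots,x_N)\in\R^{3N}$ and with the equation
\begin{equation}
-i\partial_t\psi=H_N\psi~,\qquad H_N=-\Delta+\sum_{a\neq b}V(|x_a-x_b|)~.\label{evolution}
\end{equation}
Sums over $a\ne b$ run over ordered pairs. The only hypothesis on the interaction is repulsion:
\begin{equation}
V:(0,\infty)\to\R\quad\mbox{is nonincreasing and bounded below.}\label{repulsion}
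\end{equation}
Adding a constant to $V$ changes only the phase of $\psi$, so we take $V\ge0$. The operator $H_N$ is defined by
its quadratic form, and $\psi(t)=e^{itH_N}\psi(0)$ is any solution of finite energy.

Let $\rho=\frac12|\psi|^2$ and $x_{a-b}=(x_a-x_b)/\sqrt2$. The reduced densities and their sum are
\begin{equation}
\rho_{ab}(t,z):=\int_{\{x_{a-b}=z\}}\rho~,\qquad R(t,z):=\sum_{a\neq b}\rho_{ab}(t,z)~,\qquad z\in\R^3~,
\label{densities}
\end{equation}
where affine subspaces carry their Euclidean measure. If the set $\{x_a=x_b\}$ is parametrized instead by
$X_{ab}=(x_c)_{c\ne b}$, then $\int\rho\,\dd X_{ab}=2^{-3/2}\rho_{ab}(t,0)$.
Grillakis and Margetis~\cite{gm} showed that
\begin{equation}
\sum_{a\neq b}\int\dd t\,\dd X_{ab}\ \rho\ \le\ N^2\,\|\psi\|_{H^1}\|\psi\|_{L^2}\label{GM1}
\end{equation}
and, for Bosons, that
\begin{equation}
\sum_{a\neq b}\int\dd t\,\dd z\ \rho_{ab}^2\ \le\ N^2\,\|\psi\|_{H^1}\|\psi\|_{L^2}^3~.\label{GM2}
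\end{equation}
Their argument uses the $H^1$ norm at both ends of a time interval, so $\|\psi\|_{H^1}$ stands for the
supremum in time. It is controlled by the mass and the energy.

In~\cite{gm} the two estimates have separate proofs, each starting from the hydrodynamic form of~(\ref{evolution}).
For~(\ref{GM1}), the force terms form a triple sum, which is regrouped by means of the angles of a triangle.
For~(\ref{GM2}), an action is built from vector commutator operators and its derivative is split into four parts.
These are treated with a positive matrix kernel, a two-point momentum, a second regrouping that involves two
triangles and Bose symmetry, and a Fourier computation. We know of no other proof.
Related Morawetz estimates have since been obtained for the Gross--Pitaevskii hierarchy~\cite{cpt}, the
Hartree--Fock--Bogoliubov equations~\cite{cgmz} and classical particle systems~\cite{nn}.

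Our proof rests on one observation. The force between two particles, viewed as a vector in configuration space,
points along $X-\tau X$, where $\tau$ exchanges the two. A convex weight that takes the same value at $\tau X$
and at $X$ cannot decrease at $X$ in this direction. This replaces both regroupings. It also
applies to any sum of distances to subspaces that the exchanges permute. Hence~(\ref{GM2}) needs no
computation of its own: it is the same inequality as~(\ref{GM1}), written for two copies of the system.
The hydrodynamic equations, the commutator operators and the four-part splitting all drop out.

The ingredients have a history. The radial multiplier is that of Morawetz~\cite{mor} and of Lin and
Strauss~\cite{ls}, and positive commutators for repulsive $N$-body systems go back to Lavine~\cite{lav}.
Estimates quadratic in the density were introduced by Colliander, Keel, Staffilani, Takaoka and Tao~\cite{ckstt}.
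Their derivation from tensor products is presented in~\cite{cgt}, where the idea is credited to Hassell and Tao.
Distances to other subspaces serve as weights in~\cite{chvz,pv}. The inequality for symmetric convex functions is
the vector form of the classical condition of Schur and Ostrowski~\cite{ost}. The closest precedent for our use of it
is due to Ginibre and Velo~\cite[Sec.~2]{gv}, who obtain the sign of the Hartree term from the convexity of a
one-particle weight. Finally, \cite{gm} itself notes that its actions come from sums of distances.
What we add is the use of convexity and exchange invariance on the whole configuration space, and a
weight for the doubled system that has this invariance.

Sec.~\ref{sec:first} contains the general inequality and the proof of~(\ref{GM1}), and
Sec.~\ref{sec:second} deduces~(\ref{GM2}). Both concern regular solutions.
The computations in~\cite{gm} take regularity for granted; we remove this assumption in Sec.~\ref{sec:rough}
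by a routine limit. Sec.~\ref{sec:BBGKY} is an application to the BBGKY hierarchy.
Throughout, $\|\cdot\|$ is the $L^2$ norm, $\langle f,g\rangle=\int\bar fg$, $I=[t_0,t_1]$ is an arbitrary time
interval, and
\begin{equation}
K:=\max_{t=t_0,t_1}\|\nabla\psi(t)\|~,\qquad C_N:=N\sqrt{N-1}~.
\end{equation}

\section{First Estimate by Convexity}
\label{sec:first}

The aim of this section is the bound
\begin{equation}
\int_I R(t,z)\,\dd t\ \le\ \frac{C_N}{4\pi}\,K\,\|\psi\|\qquad\mbox{for every } z\in\R^3~,\label{first}
\end{equation}
which holds with no symmetry assumption on $\psi$. Taking $z=0$ and letting $I$ increase to $\R$ gives~(\ref{GM1}).

Until Sec.~\ref{sec:rough} we suppose that the solution is {\it regular}: $V\in C^1$, both $V$ and $V'$ are bounded,
and $\psi(0)\in H^2$. Restriction to an affine subspace $S$ of codimension three is a bounded map from $H^2$ to $L^2(S)$,
because $H^2(\R^3)$ embeds in the bounded continuous functions. Thus~(\ref{densities}) makes sense for every $z$.

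We prove an inequality that will serve twice. Consider $n$ particles, of which only the pairs in some set $E$
interact:
$$
H=-\Delta+W~,\qquad W(X)=\sum_{(a,b)\in E}V(|x_a-x_b|)~,\qquad X\in\R^{3n}~.
$$
Let $\tau_{ab}$ be the map of $\R^{3n}$ that exchanges $x_a$ and $x_b$.
{\it Let $S_1,\ldots,S_m$ be a list of affine subspaces of codimension three, repetitions allowed,
which is permuted by $\tau_{ab}$ for each $(a,b)\in E$. If $u(t)=e^{itH}u(0)$ and $u(0)\in H^2$, then
\begin{equation}
\sum_j\int_I\dd t\int_{S_j}|u|^2\ \le\ \frac{\|u\|}{2\pi}\,\max_{t=t_0,t_1}\sum_j\|\nabla_j^\perp u(t)\|~,
\label{general}
\end{equation}
where $\nabla_j^\perp$ is the gradient in the three directions normal to $S_j$.}

There are four steps. (i) Convexity gives the sign of the forces. (ii) The radial multiplier is computed for one subspace.
(iii) Summation and integration in time give~(\ref{general}). (iv) A choice of subspaces gives~(\ref{first}).

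\medskip\noindent
(i) Put $r_j={\rm dist}(\cdot\,,S_j)$ and $D=\sum_j r_j$. The function $D$ is convex, and
$D(\tau_{ab}X)=D(X)$ for $(a,b)\in E$. Since a convex function lies above its tangent planes,
$$
\nabla D(X)\cdot(X-\tau_{ab}X)\ \ge\ D(X)-D(\tau_{ab}X)=0
$$
for $X$ outside the $S_j$. On the other hand,
$$
\nabla\big[V(|x_a-x_b|)\big]=\frac{V'(|x_a-x_b|)}{|x_a-x_b|}\,(X-\tau_{ab}X)~,
$$
and $V'\le0$. Therefore
\begin{equation}
\nabla D\cdot\nabla W\le0\qquad\mbox{almost everywhere.}\label{sign}
\end{equation}

\medskip\noindent
(ii) This step is the classical Morawetz computation. Fix $j$ and drop it from the notation.
Use coordinates $y$ along $S$ and polar coordinates $(r,\omega)$ normal to $S$, so that
$\dd X=r^2\dd\mu$ with $\dd\mu=\dd r\,\dd\omega\,\dd y$. For $u\in C_c^\infty(\R^{3n})$ set $f=ru$ and
$Au=u_r+u/r$. Then
$$
rAu=f_r~,\qquad rHu=-f_{rr}-r^{-2}\Delta_\omega f-\Delta_yf+Wf~.
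$$
Since $f$ vanishes at $r=0$, integration by parts in $r$ shows that $A$ is antisymmetric. Moreover,
$|f_r|^2=r^2|u_r|^2+\partial_r(r|u|^2)$. Thus
\begin{equation}
\langle u,Av\rangle=-\langle Au,v\rangle~,\qquad \|Au\|=\|u_r\|\le\|\nabla^\perp u\|~.\label{A}
\end{equation}
Integration by parts in $\omega$ and $y$ gives
$$
2\,{\rm Re}\,\langle Hu,Au\rangle=\int\Big\{-\partial_r|f_r|^2+r^{-2}\partial_r|\nabla_\omega f|^2
+\partial_r|\nabla_yf|^2+W\partial_r|f|^2\Big\}\,\dd\mu~.
$$
Now integrate in $r$. The first term contributes $4\pi\int_S|u|^2$, because $f_r=u$ at $r=0$.
The second contributes $2\int r^{-3}|\nabla_\omega f|^2\dd\mu\ge0$, with no boundary term because
$\nabla_\omega f=O(r^2)$. The third contributes zero, and the fourth $-\int W_r|f|^2\dd\mu$. Hence
\begin{equation}
2\,{\rm Re}\,\langle Hu,Au\rangle\ \ge\ 4\pi\int_S|u|^2-\int(\nabla r\cdot\nabla W)\,|u|^2\,\dd X~.\label{morawetz}
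\end{equation}
By density, $A$ and~(\ref{A}) extend to $H^1$. Since $W$ and $\nabla W$ are bounded, (\ref{morawetz}) extends to $H^2$.

\medskip\noindent
(iii) The domain of $H$ is $H^2$, so $u\in C(\R;H^2)\cap C^1(\R;L^2)$. By~(\ref{A}), the action
$L(t)=i\sum_j\langle u,A_ju\rangle$ is real and has the derivative
$i\sum_j\{\langle u_t,A_ju\rangle-\langle A_ju,u_t\rangle\}$.
Insert $u_t=iHu$, sum~(\ref{morawetz}) over $j$, and use~(\ref{sign}):
$$
\dot L=\sum_j2\,{\rm Re}\,\langle Hu,A_ju\rangle\ \ge\ 4\pi\sum_j\int_{S_j}|u|^2~.
$$
Also $|L|\le\|u\|\sum_j\|\nabla_j^\perp u\|$ by~(\ref{A}). Integration over $I$ proves~(\ref{general}).

\medskip\noindent
(iv) Take $u=\psi$ and the subspaces $S_{ab}=\{x_{a-b}=z\}$ for $a\ne b$. An exchange of particles only relabels them.
The left side of~(\ref{general}) is $2\int_IR(t,z)\,\dd t$. The gradient normal to $S_{ab}$ is
$\nabla_{a-b}=(\nabla_a-\nabla_b)/\sqrt2$, and
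$\sum_{a\ne b}|\nabla_{a-b}\psi|^2=N|\nabla\psi|^2-|\sum_a\nabla_a\psi|^2$. By the Cauchy--Schwarz inequality,
\begin{equation}
\sum_{a\ne b}\|\nabla_{a-b}\psi\|\le C_N\|\nabla\psi\|~.\label{count}
\end{equation}
This establishes~(\ref{first}).

\section{Second Estimate by Doubling the System}
\label{sec:second}

We turn to the square of the reduced density and prove that
\begin{equation}
\frac1{N(N-1)}\int_I\dd t\int_{\R^3}R^2\,\dd z\ \le\ \frac{C_N}{16\pi}\,K\,\|\psi\|^3~,\label{second}
\end{equation}
again with no symmetry assumption. For Bosons all the $\rho_{ab}$ coincide, so
$R^2=N(N-1)\sum_{a\ne b}\rho_{ab}^2$, and~(\ref{GM2}) follows.

The function $u(t,X,X')=\psi(t,X)\psi(t,X')$ is a regular solution for $2N$ particles that form two groups,
with interactions only inside each group. We apply~(\ref{general}) to the subspaces
$$
S_{abcd}=\{x_{a-b}=x'_{c-d}\}~,\qquad a\ne b~,\quad c\ne d~.
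$$
An exchange in the first group relabels $(a,b)$ and an exchange in the second relabels $(c,d)$,
so the hypothesis holds.

The map $z\mapsto(z,z)$ stretches lengths by $\sqrt2$. Hence
$$
\int_{S_{abcd}}|u|^2=2^{3/2}\int(2\rho_{ab})(2\rho_{cd})\,\dd z~,
$$
and these integrals add up to $2^{7/2}\int R^2\,\dd z$. The normal gradient of $u$ is
$(\nabla_{a-b}-\nabla'_{c-d})u/\sqrt2$, whose norm is at most
$\|\psi\|\,(\|\nabla_{a-b}\psi\|+\|\nabla_{c-d}\psi\|)/\sqrt2$.
With~(\ref{count}) and $\|u\|=\|\psi\|^2$, inequality~(\ref{general}) yields
$$
2^{7/2}\int_I\dd t\int R^2\,\dd z\ \le\ \frac{\|\psi\|^2}{2\pi}\,\sqrt2\,N(N-1)\,C_N\,K\,\|\psi\|~,
$$
which is~(\ref{second}).

\medskip\noindent
{\bf Remark 3.1.} The weight behind the second estimate in~\cite{gm} is $\sum_{a<b}|x_{a-b}-x'_{a-b}|$.
It keeps only terms with $(c,d)=(a,b)$ and is not invariant under an exchange in $X$ alone.
Summing over the two pairs independently restores the invariance, which is why step~(i) applies unchanged.

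\medskip\noindent
{\bf Remark 3.2.} The order $N^{3/2}$ of $C_N$ cannot be lowered. Take $V=0$ and $\psi(0)=\phi^{\otimes N}$
with a fixed normalized Gaussian $\phi$. The left sides of~(\ref{first}) and~(\ref{second}) are then fixed positive
multiples of $N(N-1)$, while $K=\sqrt N\,\|\nabla\phi\|$.

\section{Rough Data and Potentials by Approximation}
\label{sec:rough}

Here we extend~(\ref{first}) and~(\ref{second}) to all finite-energy solutions under~(\ref{repulsion}).
In this generality~(\ref{densities}) defines $\rho_{ab}(t,\cdot)$ as an element of $L^1(\R^3)$. We fix its value at each $z$ as
the lower limit of its averages over balls centered at $z$ with radius tending to zero. For regular solutions this changes nothing.
If $\psi(t)$ is continuous, Fatou's lemma shows that this value is at least the integral of the
pointwise restriction, so that reading of~(\ref{GM1}) is covered too.

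Both estimates pass from a sequence $\psi_k$ to $\psi$ provided that, for each $t$,
\begin{equation}
\|\psi_k(t)-\psi(t)\|\to0~,\qquad\limsup_k\|\nabla\psi_k(t)\|\le\|\nabla\psi(t)\|~.\label{limit}
\end{equation}
Indeed, $R_k(t,\cdot)\to R(t,\cdot)$ in $L^1(\R^3)$, so Fatou's lemma in $z$ and then in $t$ gives~(\ref{second}).
For~(\ref{first}), average the estimate for $\psi_k$ over a ball centered at $z$, let $k\to\infty$, and then
shrink the ball, using Fatou's lemma in $t$ both times.

Suppose first that $V$ is regular and $\psi(0)\in H^1$. Approximate $\psi(0)$ in $H^1$ by data in $H^2$.
Conservation of mass and energy for the differences $\psi_k-\psi$ gives~(\ref{limit}).

For general $V\ge0$, choose $0\le\chi\in C_c^\infty(1,2)$ with integral one and set
$$
V_k(s)=\int\chi(\theta)\,V(s+\theta/k)\,\dd\theta~.
$$
Each $V_k$ is nonincreasing, smooth and bounded, with bounded derivative, and $V_k\uparrow V$ outside a countable set.
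Thus the total potentials satisfy $W_k\uparrow W$ almost everywhere, and the energy forms
$q_k(\phi)=\|\nabla\phi\|^2+\int W_k|\phi|^2$ increase to the form $q$ of $H_N$. The domain of $q$ is dense, since it contains
all test functions supported away from the sets $\{x_a=x_b\}$.

We use the monotone convergence theorem for forms~\cite[Theorems~S.14 and VIII.21]{rs}:
if closed nonnegative forms increase to a densely defined form, then the limit is closed and the associated
unitary groups converge strongly. Hence the solutions $\psi_k$ with potential $V_k$ and datum $\psi(0)$ satisfy the first
half of~(\ref{limit}). Energy conservation and Fatou's lemma give
$$
q_k(\psi_k(t))=q_k(\psi(0))\le q(\psi(t))~,\qquad
\liminf_k\int W_k|\psi_k(t)|^2\ge\int W|\psi(t)|^2~.
$$
Subtraction gives the second half. The proof of~(\ref{first}) and~(\ref{second}), and with them
of~(\ref{GM1}) and~(\ref{GM2}), is now complete.

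\section{Application to the BBGKY Hierarchy}
\label{sec:BBGKY}

Following~\cite[Sec.~4]{gm}, we use the first estimate to control the forcing in the first equation of the hierarchy.
Let $\psi$ be a Boson solution with $\|\psi\|=1$ and marginals $\gamma_1$, $\gamma_2$, and suppose that
$U(x):=2(N-1)V(|x|)$ is integrable. The equation is
$i\partial_t\gamma_1-(\Delta_x-\Delta_{x'})\gamma_1+{\cal B}=0$, where
$$
{\cal B}(t,x,x')=\int\big[U(x-y)-U(x'-y)\big]\,\gamma_2(t,x,y\,|\,x',y)\,\dd y~.
$$
We claim that
\begin{equation}
\int_I\dd t\int\dd h\,\Big(\int|{\cal B}(t,x,x+h)|\,\dd x\Big)^2\ \le\
\frac{\|U\|_{L^1}^2\,K}{\pi\sqrt{2(N-1)}}~.\label{forcing}
\end{equation}

Let $\nu(t,z)=2^{-1/2}\rho_{12}(t,z/\sqrt2)$ be the probability density of $x_1-x_2$.
The Cauchy--Schwarz inequality, in $x$ and in the variables integrated out of $\gamma_2$, gives
$$
\int|{\cal B}(t,x,x+h)|\,\dd x\le\int U(z)\sqrt{\nu(t,z)}\,\Big\{\sqrt{\nu(t,z+h)}+\sqrt{\nu(t,z-h)}\Big\}\,\dd z~.
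$$
By Minkowski's inequality, the norm of the right side in $L^2(\dd t\,\dd h)$ is at most
$2\|U\|_{L^1}\sup_z(\int_I\nu\,\dd t)^{1/2}$. By~(\ref{first}),
$\int_I\nu\,\dd t\le K/\big(4\pi\sqrt{2(N-1)}\big)$, and~(\ref{forcing}) follows.

In the Gross--Pitaevskii scaling $V(s)=N^2V_1(Ns)$, the norm $\|U\|_{L^1}$ stays bounded. Since $K^2$ is at most the
energy, the bound~(\ref{forcing}) is then uniform in $N$ and $I$ whenever the energy per particle is bounded.

\begin{thebibliography}{99}

\bibitem{cpt} T. Chen, N. Pavlovi\'c and N. Tzirakis, Multilinear Morawetz identities for the Gross--Pitaevskii
hierarchy, arXiv:1111.2325.

\bibitem{cgmz} J. Chong, M. G. Grillakis, M. Machedon and Z. Zhao, Global estimates for the
Hartree--Fock--Bogoliubov equations, arXiv:2008.01753.

\bibitem{cgt} J. Colliander, M. Grillakis and N. Tzirakis, Tensor products and correlation estimates with applications
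to nonlinear Schr\"odinger equations, arXiv:0807.0871.

\bibitem{chvz} J. Colliander, J. Holmer, M. Visan and X. Zhang, Global existence and scattering for rough solutions to
generalized nonlinear Schr\"odinger equations on $\R$, {\it Commun. Pure Appl. Anal.} {\bf 7} (2008) 467--489.

\bibitem{ckstt} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Global existence and scattering for rough
solutions of a nonlinear Schr\"odinger equation on $\R^3$, {\it Comm. Pure Appl. Math.} {\bf 57} (2004) 987--1014.

\bibitem{eesy} A. Elgart, L. Erd\H{o}s, B. Schlein and H.-T. Yau, Gross--Pitaevskii equation as the mean field limit of
weakly coupled bosons, {\it Arch. Ration. Mech. Anal.} {\bf 179} (2006) 265--283.

\bibitem{esy} L. Erd\H{o}s, B. Schlein and H.-T. Yau, Derivation of the cubic non-linear Schr\"odinger equation from
quantum dynamics of many-body systems, {\it Invent. Math.} {\bf 167} (2007) 515--614.

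\bibitem{gv} J. Ginibre and G. Velo, Quadratic Morawetz inequalities and asymptotic completeness in the energy space
for nonlinear Schr\"odinger and Hartree equations, arXiv:0807.0367.

\bibitem{gm} M. G. Grillakis and D. Margetis, Apriori estimates for many-body Hamiltonian evolution of interacting
Boson system, arXiv:0803.2322.

\bibitem{lav} R. B. Lavine, Commutators and scattering theory I. Repulsive interactions,
{\it Comm. Math. Phys.} {\bf 20} (1971) 301--323.

\bibitem{ls} J.-E. Lin and W. A. Strauss, Decay and scattering of solutions of a nonlinear Schr\"odinger equation,
{\it J. Funct. Anal.} {\bf 30} (1978) 245--263.

\bibitem{mor} C. S. Morawetz, Time decay for the nonlinear Klein--Gordon equation,
{\it Proc. Roy. Soc. London Ser. A} {\bf 306} (1968) 291--296.

\bibitem{nn} P. T. Nam and T. T. Nguyen, Propagation of chaos with singular potentials: A weighted duality approach,
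arXiv:2611.25687.

\bibitem{ost} A. Ostrowski, Sur quelques applications des fonctions convexes et concaves au sens de I.~Schur,
{\it J. Math. Pures Appl.} (9) {\bf 31} (1952) 253--292.

\bibitem{pv} F. Planchon and L. Vega, Bilinear virial identities and applications, arXiv:0712.4076.

\bibitem{rs} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics I: Functional Analysis},
revised and enlarged edition, Academic Press, 1980.

\end{thebibliography}

\end{document}
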